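# The Fréchet distance with one c-packed curve in time sublinear in 1/ε

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $P$ be a $c$-packed polygonal curve with $n$ vertices and $Q$ an arbitrary polygonal curve with $m$ vertices in $\mathbb R^d$, with $d\ge2$ fixed. We compute a $(1+\varepsilon)$-approximation of their continuous Fréchet distance in time $\tilde O(cn+(n+cm)/\varepsilon^{1-1/d})$. The best previous bound was $\tilde O(c(n+m)/\varepsilon)$. In the plane, the exponent $1/2$ matches the best one known when both curves are $c$-packed. In $\mathbb R^3$, improving the exponent $2/3$ would give an exponential speed-up for Formula-SAT.

## 1. Introduction

A curve is *$c$-packed* if its length inside any ball of radius $R$ is at most $cR$. We assume $c\ge1$. We view $P$ and $Q$ as piecewise linear maps on $[1,n]$ and $[1,m]$. Their Fréchet distance $d_F(P,Q)$ is at most $\delta$ if and only if some monotone path from $(1,1)$ to $(n,m)$ satisfies $\|P(x)-Q(y)\|\le\delta$ throughout [2]. We call vertical lines in this parameter rectangle *columns*, and horizontal lines *rows*. The model of computation is the real RAM with square roots.

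### Previous results

When both curves are $c$-packed, Driemel, Har-Peled and Wenk [8] gave a $(1+\varepsilon)$-approximation in time $\tilde O(c(n+m)/\varepsilon)$. Bringmann and Künnemann [5] improved this to $\tilde O(c(n+m)/\sqrt\varepsilon)$, matching Bringmann's SETH-based lower bound for $d\ge5$ [4]. Blank, Driemel, Har-Peled and Richter [3] recently removed the factor $\log(n+m)$.

The case of only one $c$-packed curve was first solved in near-linear time by Gudmundsson, Mai and Wong [9]. The best bound we know of is due to Conradi, van der Hoog, van der Horst and Ophelders.

**Theorem A** [6]. *If $P$ or $Q$ is $c$-packed, for unknown $c$, and $\varepsilon\in(0,1]$, then a value $\Delta$ with $d_F(P,Q)\le\Delta\le(1+\varepsilon)d_F(P,Q)$ can be computed in time $O\big(d\,c\frac{n+m}{\varepsilon}\log\frac{n+m}{\varepsilon}\big)$.*

A later extension to map matching [7] has a larger dependence on $1/\varepsilon$.

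### New results

**Theorem 1.** *Fix $d\ge2$. Let $P$ be $c$-packed with $n$ vertices, let $Q$ be arbitrary with $m$ vertices, and let $\varepsilon\in(0,1]$. A deterministic algorithm computes $\Delta$ with $d_F(P,Q)\le\Delta\le(1+\varepsilon)d_F(P,Q)$ in time*
$$O\Big(\Big(cn+\frac{n+cm}{\varepsilon^{1-1/d}}\Big)\log^4\frac2\varepsilon+c(n+m)\log(n+m)\Big).$$
*It needs to know neither $c$ nor which curve is packed.*

For every fixed $d\ge 2$, this is never asymptotically worse than Theorem A, and its dependence on $1/\varepsilon$ is polynomially better. The hidden constants depend on $d$. We claim no improvement when $d$ grows with the input.

In the problem *Formula-Pair* [1], we are given a De Morgan formula $f(a,b)$ of size $L$ and two sets $A,B$ of $N$ partial assignments each. The question is whether $f(a,b)=1$ for some $a\in A$ and $b\in B$. Orthogonal Vectors is a special case.

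**Theorem 2.** *There is an absolute constant $c_0$ with the following property. Suppose that, for some $\gamma\in(0,2/3)$, the Fréchet distance between a $c_0$-packed curve and an arbitrary curve in $\mathbb R^3$ can be $(1+\varepsilon)$-approximated in time $(n+m)^{1+o(1)}\varepsilon^{-2/3+\gamma}$. Then Formula-Pair can be solved in time $N^{2-\gamma}L^{O(1)}$. Consequently, satisfiability of size-$L$ formulas in $v$ variables can be decided in time $2^{(1-\gamma/2)v}L^{O(1)}$.*

A refutation of ETH, and hence of SETH, has been announced [11]. We therefore reduce from unrestricted formulas, for which we know of no such algorithm. Unless one exists, the exponent in Theorem 1 is optimal in $\mathbb R^3$. The problem with one packed curve is then strictly harder than the problem with two, contrary to the expectation expressed in [6]. We do not claim optimality for $d\ne3$.

### Approach

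Bringmann and Künnemann [5] observed that, between two small subcurves, the distance is approximately a sum $h(x)+g(y)$. They process such a block in time near-linear in its number of vertices. This is too slow here, because an arbitrary $Q$ can return to the same part of $P$ many times, from changing directions.

We show that, after preprocessing, a block costs only the number of free intervals on its boundary (Section 2). We then choose block boundaries on which this number is small. Such a choice fails only where $Q$ stays very close to a sphere around a part of $P$, and a geometric argument bounds how often that happens (Section 3).

## 2. Additive blocks

A function on an interval is *simple of size $N$* if it is continuous and consists of at most $N$ arcs. Each arc must be constant or strictly monotone, and must allow evaluation and inversion in constant time. The ends of the arcs are its *breakpoints*.

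We *prepare* such a function in $O(N\log N)$ time by sorting its breakpoint values and building a balanced tree of range minima and maxima. Afterwards, $O(\log N)$ time suffices to find an extremum on an interval, or the next or previous endpoint of a component of a sublevel set.

**Lemma 1.** *Let $h$ on $[x_-,x_+]$ and $g$ on $[y_-,y_+]$ be prepared simple functions of size $N$. Call $(x,y)$ free if $h(x)+g(y)\le0$. Let $S$ be a finite set of free points, called sources, on the bottom and left sides of the rectangle. Let $K$ be $1+|S|$ plus the total number of free components of the four sides.*

*The points of the top and right sides that can be reached from $S$ by free monotone paths can be computed in time $O(K\log^2(N+K))$. They form at most one interval in each component.*

The proof uses greedy steps along prefix minima, as in [5, 10]. What we need beyond those papers is a running time only polylogarithmic in $N$.

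*Proof.* We first decide reachability for a given set $T$ of $O(K)$ free targets on the top and right sides.

**The network.** Mark the $x$-coordinates of $S\cup T$ on the bottom and top sides. Mark their $y$-coordinates on the left and right sides. The *atoms* are the closed segments into which the marks cut the free components of the sides, together with each free mark by itself. For any segment, fix a *best point*, meaning a point that minimizes $h+g$ on it.

The network consists of the following $O(K)$ segments, some possibly degenerate:

- Type 0: the free components of the four sides.
- Type 1: for each atom, the maximal free segment through its best point, perpendicular to its side.
- Type 2: for each type-1 segment, the maximal free segment through its best point, perpendicular to it.

It is built in $O(K\log(N+K))$ time.

**Claim.** If a free monotone path $\Gamma$ joins $s\in S$ to $z\in T$, then so does a monotone path in the network.

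Let $B$ be the box with corners $s$ and $z$. The path $\Gamma$ meets every row of $B$, so any column of $B$ minimizing $h$ is free throughout $B$. The same holds for any row of $B$ minimizing $g$.

The network contains such a column and such a row. To see this, assume by symmetry that $s$ is on the bottom side. The free part of the bottom of $B$ is a union of atoms, so some minimizing column is of type 1. If $z$ is on the right side, the same argument gives a minimizing row. If $z$ is on the top side, the column spans the whole rectangle, and its type-2 segment gives a minimizing row.

Let $(x^*,y^*)$ be the crossing of this column and row. We show that $s$ reaches it in the network. The part from $(x^*,y^*)$ to $z$ follows by rotating the picture through $180^\circ$ and transposing if necessary. It suffices to reach any point with $x\ge x^*$ or $y\ge y^*$, because the first such point lies on the column or row just found.

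Call $x$ a *foot* if it is the best point of an atom of the bottom side. We maintain a reached point $(x,y)$ such that:

- $x$ is a foot and minimizes $h$ on $[s_x,x]$;
- $y$ minimizes $g$ on $[y_-,y]$;
- a horizontal network segment $H$ contains $[s_x,x]\times\{y\}$.

Initially $(x,y)=s$. Let $\rho$ be the right end of $H$. If $\rho\ge x^*$, we are done, so suppose $\rho<x^*$.

Since $g(y)\le g(y_-)$, no free component of the bottom side that meets $[s_x,\rho]$ extends beyond $\rho$. The minimum of $h$ on $[s_x,\rho]$ is at most $h(s_x)$. It is therefore attained at a point that is free on the bottom side, and hence at a foot $\hat x\in[s_x,\rho]$. We may take $\hat x\ge x$, since otherwise $x$ is also a minimizer.

The function $h$ is strictly increasing just after $\rho$. So there is $\rho'\in(\rho,x^*]$ such that $(\rho',y)$ is not free and $\hat x$ minimizes $h$ on $[s_x,\rho']$. The path $\Gamma$ passes through some point $(\rho',y')$. Hence $g(y')<g(y)$, and column $\hat x$ is free on $[y_-,y']$.

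The best point $(\hat x,\hat y)$ of the type-1 segment at $\hat x$ thus has $g(\hat y)<g(y)$, which forces $\hat y>y$. Walk from $(x,y)$ through $(\hat x,y)$ to $(\hat x,\hat y)$. The type-2 segment there contains $[s_x,\rho]\times\{\hat y\}$, so the invariant is restored. The value of $g$ strictly decreases and the network is finite, so the process ends. This proves the claim.

**Searching the network.** Collinear network segments are equal or disjoint, and every source and target lies on a vertical one. Sweep from left to right, keeping the reached and unreached horizontal segments in two search trees.

At a vertical segment, find its lowest point that is a source or lies on a reached horizontal segment. Everything from that point upward is reached. Move the unreached horizontal segments meeting that part to the other tree. Each segment moves at most once, so the sweep takes $O(K\log K)$ time.

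**Finding the intervals.** In each free component of the top side, the reachable points form a closed suffix. Suppose it is nonempty, and let $z$ be the $x$-coordinate of its first point. We claim that one of the following holds:

1. $z$ is a breakpoint of $h$ or the $x$-coordinate of a source.
2. $h$ is strictly decreasing at $z$, and $h(z)=-g(y)$ for a breakpoint $y$ of $g$.

Suppose neither holds. For $x'$ slightly less than $z$, a path to $(z,y_+)$ passes through some point $(x',y')$. If $h$ is nondecreasing near $z$, then column $x'$ is free on $[y',y_+]$.

If instead $h$ is strictly decreasing near $z$, then $-g\ge h(z)$ on $[y',y_+]$, with strict inequality at breakpoints. For $x'$ close enough to $z$, we get $-g\ge h(x')$ at those breakpoints. The same holds at $y'$, and hence on all of $[y',y_+]$. In both cases, all $x'$ slightly less than $z$ are reachable on the top side, a contradiction.

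We can therefore find $z$ by binary search. Search first over the breakpoints of $h$, then over the source coordinates, and finally, within one arc of $h$, over the sorted breakpoint values of $g$. The right side is symmetric. Running the searches for all components simultaneously takes $O(\log(N+K))$ rounds with $O(K)$ targets each. ∎

## 3. The algorithm

Let $k$ be an integer larger than a suitable constant depending on $d$, and put
$$\theta=1/k,\qquad a=k^{1-d},\qquad \eta=k^{-d}.$$
Thus $a\theta=\eta$ and $a^2\le\eta$. We assume that the input curves have no zero-length edges and that $n,m\ge2$.

**Proposition 2.** *There is an algorithm that accepts if $d_F(P,Q)\le1-\eta$ and rejects if $d_F(P,Q)>1+C\eta$, where $C$ depends only on $d$. If $P$ is $c$-packed and $d_F(P,Q)\le2$, it runs in time $O\big((cn+(n+cm)k^{d-1})\log^3k\big)$.*

*Proof of Theorem 1 from Proposition 2.* Write $d_F=d_F(P,Q)$. Theorem A with $\varepsilon=1$ gives $\Delta_0\in[d_F,2d_F]$ in time $O(c(n+m)\log(n+m))$. If $\Delta_0=0$, we are done.

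Otherwise consider the scales $\delta_i=(1+i\eta)\Delta_0/2$ for $0\le i\le 4k^d$. Each satisfies $d_F\le2\delta_i$, and the algorithm accepts when the last one is used as the unit of length. Binary search finds an accepted $\delta_i$ such that $i=0$ or $\delta_{i-1}$ is rejected. Then
$$d_F\le(1+C\eta)\delta_i\le(1+O(\eta))\,d_F.$$
Choose $k=\Theta(\varepsilon^{-1/d})$. The search makes $O(\log k)$ calls.

Correctness does not depend on packedness. We can therefore run both assignments of the roles of $P$ and $Q$ in lockstep and return the first answer. ∎

The rest of this section proves Proposition 2.

### 3.1 Pieces of P

Each edge of $P$ of length at least $a$ is a *long piece*. Cut each maximal run of other edges greedily, at vertices, into *short pieces* of length in $[a,2a)$. The last piece of a run may be shorter.

Simplify each short piece as follows. Keep its endpoints, and keep each vertex whose arc length from the previously kept vertex is at least $\eta$. The result has $O(k)$ vertices and length at most $2a$.

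The simplification has Fréchet distance at most $\eta$ from the original piece: wait at a kept vertex while the skipped vertices are traversed, then interpolate linearly along the last edge. From now on, $P(x)$ refers to the simplified curve. Packedness is always applied to the original one.

The next lemma follows the charging argument of [8] and the observation of [6] that long edges of $Q$ inherit packedness.

**Lemma 3.** *Assume the original $P$ is $c$-packed and has Fréchet distance at most $2$ from $Q$.*

*(a) A ball of radius $R$ meets $O(c(1+R/a))$ pieces.*

*(b) There are $O(cn+cm/a)$ pairs consisting of a piece and an edge of $Q$ at distance at most $2$.*

*Proof.* (a) After enlarging $R$ by $2a$, it suffices to count original pieces. A piece of length at least $a$ that meets the ball has length at least $a$ inside the concentric ball of radius $R+a$. A shorter piece is either the last piece of $P$ or is followed by a long piece. Packedness gives the bound.

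(b) By (a), an edge of $Q$ of length less than $8$ is in $O(c/a)$ pairs.

For $\ell\ge8$, a ball of radius $R$ meets $O(c(1+R/\ell))$ edges of $Q$ of length at least $\ell$. Indeed, each such edge contains a segment of length $\ell$ within radius $R+\ell$ of the center. A Fréchet matching maps these segments to non-overlapping subcurves of the original $P$. Each subcurve has length at least $\ell-4\ge\ell/2$ and lies within radius $R+\ell+2$. The same bound for edges of $P$ follows directly from packedness.

Charge each remaining pair to its shorter member. An object of length $\ell'$ is charged only by edges of length at least $\max(\ell',8)$ that meet a ball of radius $\ell'+2$. There are $O(c)$ of these. ∎

### 3.2 Windows of Q

An edge of $Q$ is *long* if its length exceeds $2\theta$. Its initial and final subsegments of length $\theta$ are *windows*.

Scan each maximal run of other edges greedily. A window starting at a point $q$ ends when the curve first reaches distance $\theta$ from $q$, or reaches the $k$-th vertex after $q$, whichever comes first. The next window starts there. An unfinished remainder at the end of a run is not a window.

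Finally, add the two endpoints of $Q$ as *degenerate* windows. List all windows in order as $W_0,W_1,\dots$, and let $q_i$ be the first point of $W_i$.

For a subcurve $W$, let $\tau(W)$ be the number of edges that it overlaps in positive length. A nondegenerate window lies within distance $\theta$ of its first point. It either has $\tau(W)=k$ or has endpoints at distance exactly $\theta$.

The *span* $S_i$ is the subcurve from the start of $W_i$ to the end of $W_{i+1}$. A span that is a single long edge is *straight*. Every other span is *compact*: it lies within distance $3\theta$ of $q_i$, and $\tau(S_i)=O(k)$. Each edge meets $O(1)$ spans, so
$$\sum_i\tau(S_i)=O(m).\tag{1}$$

### 3.3 Linearization and cut rows

Let $U$ be the set of unit vectors obtained by normalizing the points of the grid of spacing $1/k$ on the boundary of $[-1,1]^d$. Then $|U|=O(k^{d-1})$.

Fix a short piece $\pi$, with parameter interval $X=[x_-,x_+]$ and first vertex $o$. For any point $q$, rounding coordinates gives, in $O(\log k)$ time, a vector $u(q)\in U$ within $O(\theta)$ of the direction of $q-o$. If $q=o$, choose $u(q)$ arbitrarily. Define
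$$h_u(x)=-\langle P(x)-o,u\rangle,\qquad r(y)=\|Q(y)-o\|,$$
$$D(x,y)=\max\{1,\|P(x)-Q(y)\|\},\qquad \Phi_q(x,y)=\max\{1,\,h_{u(q)}(x)+r(y)\}.$$
We prepare $h_u$ for every short piece and every $u\in U$. This takes $O(nk^{d-1}\log k)$ time in total.

**Lemma 4.** *There is $\xi$ with $2\eta\le\xi=O(\eta)$ such that $|D(x,y)-\Phi_q(x,y)|\le\xi$ whenever $x\in X$ and $\|Q(y)-q\|\le3\theta$.*

*Proof.* If $r(y)\le1/2$, both values equal $1$. Otherwise let $v=(Q(y)-o)/r(y)$. Since $\|P(x)-o\|\le2a$, the Pythagorean theorem gives
$$\|P(x)-Q(y)\|=r(y)-\langle P(x)-o,v\rangle+O(a^2).$$
Also $\|v-u(q)\|=O(\theta)$. The total error is $O(a^2+a\theta)=O(\eta)$. ∎

For the piece $\pi$, we choose a *cut row* $y_i$ in each window $W_i$. Let $\kappa_i$ be the number of components of
$$\{x\in X:\ h_u(x)+r(y_i)\le1+\xi\},$$
summed over the two directions $u=u(q_{i-1})$ and $u=u(q_i)$, where $q_{-1}=q_0$. In a degenerate window there is no choice, and $\kappa_i$ is at most linear in the number of vertices of $\pi$.

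For a nondegenerate window $W$, put $w=\max_W r-\min_W r>0$. Call $\pi$ *critical for $W$* if $w\le a$ and $|r-1|\le4a$ throughout $W$. Define
$$\mu(\pi,W)=\begin{cases}\min(k,a/w)&\text{if $\pi$ is critical for $W$,}\\0&\text{otherwise.}\end{cases}$$

**Lemma 5.** *For a nondegenerate window $W_i$, an interior cut row with $\kappa_i=O(1+\mu(\pi,W_i))$ can be found in time $O(\tau(W_i)+\log^2k)$.*

*Proof.* Let $\nu(\lambda)$ be the total number of times the two functions $h_u$ cross the level $\lambda$. Then $\nu=O(k)$, and $\nu$ vanishes outside $[-2a,2a]$. Each $h_u$ has total variation at most $2a$, so $\int\nu\le4a$.

As $y$ ranges over $W_i$, the level $\lambda=1+\xi-r(y)$ ranges over an interval $I$ of length $w$. Choose an interior level of $I$ that is not a breakpoint value and at which $\nu$ is at most its average over $I$. A row with this level has
$$\kappa_i\le\nu(\lambda)+2=O(1+\min(k,a/w)).$$
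Moreover, $\kappa_i=O(1)$ unless $w\le a$ and $I$ meets $[-2a,2a]$. In that case $|r-1|\le3a+\xi\le4a$ on $W_i$, so $\pi$ is critical.

To find the level, store with each $h_u$ the prefix integrals of its crossing number at its sorted breakpoint values. While the current open interval contains breakpoint values of the first function, split it at their median and keep the part with the smaller average of $\nu$. Then do the same for the second function.

After $O(\log k)$ steps, each taking $O(\log k)$ time, $\nu$ is constant on the interval. Take its midpoint. Scanning $W_i$ between a minimizer and a maximizer of $r$ gives an interior row with that level. ∎

### 3.4 The cut rows have few components in total

**Lemma 6.** *Under the assumptions of Lemma 3, every nondegenerate window $W$ satisfies*
$$\sum_\pi\mu(\pi,W)=O\big(c\,\tau(W)\,k^{d-1}\log k\big).$$

*Proof.* Write $\tau=\tau(W)$. By Lemma 3(a), there are $O(c/a)=O(ck^{d-1})$ critical pieces. This settles the case $\tau=k$.

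Otherwise the endpoints of $W$ are at distance $\theta$, so $W$ contains a segment of length $\ell\ge\theta/\tau$. The mean of $r^2$ at the ends of this segment exceeds its value at the midpoint by $\ell^2/4$. For a critical piece, $r^2$ varies by at most $3w$ on $W$. Hence
$$w\ge\frac{\theta^2}{12\tau^2}.\tag{2}$$

**The case $d\ge4$.** By (2),
$$\mu\le\sqrt{ka/w}\le\sqrt{12}\,\tau\,k^{(4-d)/2}=O(\tau).$$
Summing over the critical pieces gives the bound.

**Setup for $d\in\{2,3\}$.** A critical piece has $\mu=a/\max(w,\eta)$. Divide the critical pieces into $O(\log k)$ classes according to
$$\omega/2<\max(w,\eta)\le\omega,\qquad \omega=a2^{-j}\in[\eta,a].$$
Suppose the first vertices $o$ of the pieces in a class lie in two balls of radius $R\ge a$. By Lemma 3(a), the class has $O(cR/a)$ members, and so it contributes $O(cR/\omega)$ to the sum.

Choose coordinates in which $W$ starts at the origin and ends at $(\theta,0,\dots)$. Comparing $r^2$ at these two points, every $o$ in the class satisfies
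$$|\theta^2-2\theta o_1|\le3\omega,\qquad \|o\|^2=1+O(a).\tag{3}$$

**The case $d=2$.** Here $a=\theta\le\omega/\theta\le1$. By (3), $o_1=O(\omega/\theta)$ and $|o_2|=1+O(\omega/\theta)$. We can take $R=O(\omega/\theta)$, so the class contributes $O(c/\theta)=O(ck)$.

**The case $d=3$.** Here $a=\theta^2$ and $\theta^3\le\omega\le\theta^2$. We show that we can take $R=O(\sqrt\omega/\theta)$. By (2), a nonempty class then contributes
$$O\Big(\frac{c}{\theta\sqrt\omega}\Big)=O\Big(\frac{c\tau}{\theta^2}\Big)=O(c\tau k^2),$$
as required.

If $\omega\ge\theta^2/100$, the bound on $R$ follows from $\|o\|\le2$. So assume $\omega<\theta^2/100$. Take a point of $W$ at distance $\theta/2$ from the origin. Rotate about the first axis so that this point is $(\alpha,\beta,0)$ with $\beta\ge0$. Comparing $r^2$ there and at the origin gives
$$|\theta^2/4-2\alpha o_1-2\beta o_2|\le3\omega.$$
Using (3) and $|\alpha|\le\theta/2$, we obtain
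$$|\theta^2/4-\alpha\theta-2\beta o_2|\le4.5\,\omega.\tag{4}$$

We claim that $\beta\ge\theta^2/40$. This is clear if $\beta>\theta/4$. Otherwise $|\alpha|>0.4\,\theta$, so $|\theta^2/4-\alpha\theta|\ge0.15\,\theta^2$. Then (4) gives $2\beta|o_2|\ge0.1\,\theta^2$, and the claim follows from $|o_2|\le2$.

By (3) and (4), each of $o_1$, $o_2$ and $\|o\|^2$ is confined to an interval of length $O(\omega/\theta^2)$. Hence so is $o_3^2$. It follows that $|o_3|$ is confined to an interval of length $O(\sqrt\omega/\theta)$. Since $\omega/\theta^2\le\sqrt\omega/\theta$, two balls of radius $O(\sqrt\omega/\theta)$ suffice. ∎

### 3.5 Propagating through a block

A point of the parameter rectangle is *reachable* if a monotone path from $(1,1)$ reaches it with $D\le1$. It is *almost reachable* if such a path exists with $D\le1+6\xi$.

A *certificate* for a horizontal or vertical segment is a sorted list of closed intervals that contains all its reachable points and only almost reachable points. The threshold $1+6\xi$ is the same for every block, so errors do not accumulate.

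For a short piece, *block $i$* is $X\times[y_i,y_{i+1}]$.

**Lemma 7.** *Suppose we are given a certificate for the bottom side of block $i$ with $O(1+\kappa_i)$ intervals, and one for its left side with at most one interval per edge of $Q$. In time*
$$O\big((\tau(S_i)+\kappa_i+\kappa_{i+1})\log^2k\big)$$
*we can compute certificates for its right and top sides, the latter with at most $\kappa_{i+1}$ intervals.*

*Proof.* **Compact span.** Apply Lemma 1 with $h=h_{u(q_i)}$ and $g=r-1-\xi$. The function $g$ has at most two arcs per edge of $Q$, so we can prepare it within the time bound. By Lemma 4, the free set contains $\{D\le1\}$ and is contained in $\{D\le1+2\xi\}$.

As sources, take the first certified point, if any, in each free component of the bottom and left sides. The sources are almost reachable, and every reachable point of the block is joined to a source by a free monotone path. The output of Lemma 1 is therefore a pair of certificates. The time bound follows from $K=O(\tau(S_i)+\kappa_i+\kappa_{i+1})=O(k)$.

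**Straight span.** On the bottom side, take as a source the first certified point in each component of $\{\Phi_{q_i}(\cdot,y_i)\le1+\xi\}$. On the left side, take the lowest certified point with $D\le1$.

Call a monotone path *good* if $D\le1+2\xi$ on it. Every reachable point of the block is joined to a source by a good path. On the left side, this uses the convexity of $D$ along an edge of $Q$.

Let $y^*$ minimize $r$ on $[y_i,y_{i+1}]$. Within the block,
$$D(x,y)\le D(x,y')+\xi\quad\text{whenever $y$ lies between $y'$ and $y^*$.}\tag{5}$$
To prove this, use a length coordinate on the line supporting the edge, with $o$ projecting to $0$. Let $P(x)$ project to $p$, so that $|p|\le2a$. The coordinate $\sigma$ of $Q(y)$ lies between $0$ and the coordinate $\sigma'$ of $Q(y')$. Hence $(\sigma-p)^2\le\max\{(\sigma'-p)^2,4a^2\}$. This gives $D(x,y)^2\le D(x,y')^2+4a^2$, and (5) follows from $D\ge1$ and $\xi\ge2a^2$.

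We treat each source $(x_s,y_s)$ separately. Put $b=\max(y_s,y^*)$. By (5), $D\le1+3\xi$ on $\{x_s\}\times[y_s,b]$. Let $[x_s,\rho]$ be the longest interval starting at $x_s$ on which $\Phi_{Q(b)}(\cdot,b)\le1+4\xi$. All of $[x_s,\rho]\times\{b\}$ is almost reachable. Also by (5), every column $x$ visited by a good path from this source has $D(x,b)\le1+3\xi$. Such a path therefore stays in $x\le\rho$.

*Top side.* Report the points $x\in[x_s,\rho]$ with $\Phi_{q_{i+1}}(x,y_{i+1})\le1+\xi$. They include all reachable top points joined to this source by a good path. They are almost reachable, because (5) gives $D\le1+3\xi$ on $\{x\}\times[b,y_{i+1}]$.

To do this for all sources at once, first merge their intervals $[x_s,\rho]$. Then, in each component of $\{\Phi_{q_{i+1}}(\cdot,y_{i+1})\le1+\xi\}$, output the suffix starting at the first reported point.

*Right side.* If $\rho<x_+$, report nothing. Otherwise say that row $y$ *passes* if $\Phi_{Q(y)}(\cdot,y)\le1+4\xi$ on $[x_s,x_+]$. One range-maximum query tests this. Row $b$ passes. If a good path from the source meets the right side at height $y'$, then by (5) every row in $[y',b]$ passes.

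If row $y_s$ passes, put $t=y_s$. Otherwise, bisect $[y_s,b]$ to find a failing row $t$ and a passing row above it whose points on $Q$ are at distance at most $\xi$. This takes $O(\log k)$ tests, since $\|Q(y_s)-Q(b)\|\le4$.

In either case, $t\le y'$ for every such height $y'$, and $D\le1+6\xi$ on $[x_s,x_+]\times\{t\}$. Report
$$\{y\in[t,y_{i+1}]:D(x_+,y)\le1\}.$$
These points are almost reachable: go up from the source to row $t$, then right to $x_+$, then up again, using convexity. The union over all sources is a certificate.

Each source costs $O(\log^2k)$ time, which gives the bound. ∎

### 3.6 Proof of Proposition 2

Compute the reachable points on the bottom and left boundaries of the whole parameter rectangle exactly, in $O(n+m)$ time. Then process the pieces from left to right. On the column between consecutive pieces, maintain a certificate with at most one interval per edge of $Q$, storing only nonempty intervals.

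For a long piece, intersect the incoming certificates with $\{D\le1\}$ and apply the constant-time cell propagation of Alt and Godau [2]. Skip cells with no input.

For a short piece, apply Lemma 7 to its blocks from bottom to top. Process block $i$ only if its bottom certificate is nonempty or the parameter interval of $S_i$ meets the left certificate. The other blocks contain no reachable points. Each edge of $Q$ stores the $O(1)$ spans that it meets, so skipped blocks cost nothing. Cut rows are computed on demand.

Afterwards, replace the output intervals on each edge of $Q$ by their convex hull. By convexity of $D$ along that edge, the result is still a certificate.

Accept if the top right corner is certified. The simplification changed the distance by at most $\eta$, and $\xi=O(\eta)$, so the answer is as claimed.

For the running time, every processed cell or block involves a piece and an edge or span at distance at most $2$. Apart from a factor $O(\log^2k)$, the costs are as follows.

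- Preprocessing costs $O(nk^{d-1}+m)$.
- Cells of long pieces, and the terms $\tau(S_i)=1$ of straight spans, total $O(cn+cm/a)$ by Lemma 3(b).
- Each compact span is processed with $O(c/a)$ pieces by Lemma 3(a). By (1), the corresponding terms $\tau(S_i)$ total $O(cm/a)$.
- The terms $\kappa_i$ of the two degenerate windows total $O(n)$.
- By Lemma 5, the other terms $\kappa_i$ contribute $O(1)$ per processed block, plus $O\big(\sum_W\sum_\pi\mu(\pi,W)\big)$. By Lemma 6 and (1), this sum is $O(cmk^{d-1}\log k)$.

Since $1/a=k^{d-1}$, Proposition 2 follows, and with it Theorem 1. ∎

## 4. The reduction in three dimensions

We now prove Theorem 2. The idea of encoding formulas gate by gate in a Fréchet instance is due to Abboud and Bringmann [1]. Our gadgets use a restricted compatibility relation, which lets us realize them with a packed curve in $\mathbb R^3$. We may assume that $N$ is large and $N\ge L^3$, since otherwise brute force takes $L^{O(1)}$ time.

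### 4.1 A token game

A *terrain* is a word alternating between *valleys* and *peaks*. Each of its letters has an integer label $(\alpha^+,\alpha^-)$. A *schedule* is a word alternating between *low* and *high* letters. Each of its letters has a label $(\sigma,t)$, with $\sigma\in\{+,-\}$ and $t\in\mathbb Z$. A terrain letter and a schedule letter are *compatible* if $\alpha^\sigma\le t$.

A token sits on a valley, or outside the terrain at one of its ends. It reads the schedule in order.

- At a high letter, it may move right across any number of peaks, possibly none, provided each is compatible with that letter.
- At a low letter, if it is on a valley, that valley must be compatible with the letter.

A schedule *crosses* a terrain if the token can get from outside its left end to outside its right end.

For each subformula $f$, we build a terrain $p(a)$ that begins and ends with peaks, and a schedule $q(b)$ that begins and ends with high letters. They will satisfy
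$$q(b)\text{ crosses }p(a)\iff f(a,b)=1.$$
Negations are pushed to the leaves.

**Literals.** For a literal in $a$, use the high letter $(+,0)$ and one peak. The peak has label $(0,0)$ if the literal is true and $(1,1)$ otherwise. For a literal in $b$, use the peak $(1,1)$ and one high letter. That letter has label $(+,1)$ if the literal is true and $(+,0)$ otherwise.

**Gates.** Suppose $(p_1,q_1)$ and $(p_2,q_2)$ have been built. Choose an integer $\lambda$, independent of $a$ and $b$, such that all their label values lie strictly between $-\lambda$ and $\lambda$. Introduce the peaks
$$\mathsf G=(\lambda+1,-\lambda),\qquad \mathsf K=(\lambda,\lambda),$$
and the high letters
$$\mathsf w=(-,-\lambda),\qquad \mathsf s=(+,\lambda).$$
Among the peaks, $\mathsf w$ is compatible only with $\mathsf G$, and $\mathsf s$ is compatible with all except $\mathsf G$. The only high letter compatible with $\mathsf K$ is $\mathsf s$.

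In a terrain, a dot denotes the valley $(-\lambda,-\lambda)$, which is compatible with all old low letters. In a schedule, a dot denotes the low letter $(+,\lambda)$, which is compatible with all valleys.

For AND, use
$$p=p_1\cdot\mathsf G\cdot\mathsf K\cdot\mathsf G\cdot p_2,\qquad q=q_1\cdot\mathsf w\cdot\mathsf s\cdot\mathsf w\cdot q_2.$$
The peak $\mathsf K$ must be crossed at $\mathsf s$. The two copies of $\mathsf G$ must then be crossed strictly before and strictly after $\mathsf s$. Since $\mathsf w$ crosses no old peak, $q_1$ must cross $p_1$ and $q_2$ must cross $p_2$. Conversely, these two crossings combine into a crossing of $p$.

For OR, let $\#$ be the low letter $(+,-\lambda-1)$, and use
$$p=p_1\cdot\mathsf G\cdot p_2,\qquad q=q_1\cdot\mathsf w\cdot\mathsf s\ \#\ \mathsf s\cdot\mathsf w\cdot q_2.$$
No valley of $p$ is compatible with $\#$, so one half of $q$ must cross all of $p$. The letter $\mathsf s$ cannot cross $\mathsf G$, and $\mathsf w$ can cross only $\mathsf G$. Hence the first half succeeds exactly when $q_1$ crosses $p_1$, and the second exactly when $q_2$ crosses $p_2$.

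**Choosing a pair.** Now let $\lambda$ strictly bound the labels for the whole formula. Define the valleys
$$\mathsf S=(-\lambda-1,-\lambda),\qquad \mathsf E=(-\lambda,-\lambda-1),$$
and the low letters
$$\ell_S=(+,-\lambda-1),\qquad \ell_E=(-,-\lambda-1),\qquad \ell=(+,-\lambda).$$
With $\mathsf K$, $\mathsf s$ and the dot defined for this $\lambda$, take the terrain and schedule
$$\mathsf S\,p(a_1)\,\mathsf E\ \mathsf K\ \mathsf S\,p(a_2)\,\mathsf E\ \mathsf K\ \dots\ \mathsf S\,p(a_N)\,\mathsf E,$$
$$\cdot\ \mathsf s\ \ell_S\ q(b_1)\ \ell\ q(b_2)\ \ell\ \dots\ q(b_N)\ \ell_E\ \mathsf s\ \cdot$$
The token *wins* if it gets from the first valley to the last.

It must be on an $\mathsf S$ at $\ell_S$, on an $\mathsf E$ at $\ell_E$, and on one of the two at each $\ell$. So in a winning run it moves from an $\mathsf S$ to an $\mathsf E$ during some $q(b_j)$. That schedule crosses some $p(a_i)$.

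Conversely, suppose $q(b_j)$ crosses $p(a_i)$. The token moves to the $i$-th $\mathsf S$ at the first $\mathsf s$ and waits for $q(b_j)$. It then crosses $p(a_i)$, waits on $\mathsf E$, and finishes at the last $\mathsf s$.

Thus the token can win if and only if a satisfying pair exists. The two words have lengths $n,m=O(LN)$, with $n\ge N$. All label values are bounded in absolute value by some $\Lambda=O(L)$.

### 4.2 Realizing the game

Put $\theta=1/(\Lambda\sqrt n)$. As $N\to\infty$, we have $\Lambda\theta=o(1)$ and $1/n=o(\theta)$. Give valleys and low letters the level $\chi=0$, and give peaks and high letters the level $\chi=1$.

A schedule letter $(\sigma,t)$ becomes the vertex
$$q=(5\chi\theta^2+t\theta^3,\ 0,\ \sigma\theta)$$
of $Q$. The $i$-th terrain letter $(\alpha^+,\alpha^-)$ becomes the vertex
$$p=(5\chi\theta^2+\rho\cos\phi,\ \rho\sin\phi,\ z)$$
of $P$, where $\phi=i/n$, $\rho>0$, and
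$$z=\tfrac12\theta^2(\alpha^--\alpha^+)\cos\phi,\qquad \rho^2=1-\theta^2-z^2+\theta^3(\alpha^++\alpha^--1)\cos\phi.$$
Note that $\rho=1+O(\theta^2)$ and $\cos\phi>0.54$.

**Packedness.** The $i$-th vertex of $P$ is within $O(1/n)$ of $(\cos(i/n),\sin(i/n),0)$. A ball of radius $R$ therefore meets $O(1+Rn)$ edges. Each contributes length at most $\min\{2R,O(1/n)\}$. So $P$ is $c_0$-packed for an absolute constant $c_0$.

**Distances.** For vertices of equal level, expanding the square gives
$$\|p-q\|^2=1+\theta^3\big(2(\alpha^\sigma-t)-1\big)\cos\phi+o(\theta^3).\tag{6}$$
This is less than $1$ for compatible letters, and greater than $1+\theta^3/2$ for incompatible ones. For arbitrary levels,
$$\|p-q\|^2=1+10(\chi_p-\chi_q)\theta^2\cos\phi+o(\theta^2).\tag{7}$$

Every edge of either curve changes the level and has squared length at most $(4+o(1))\theta^2$. By (7), the squared distances from its two ends to any vertex of the other curve differ by more than $5\theta^2$. The squared distance from a point is monotone along a segment whenever the difference of its end values is at least the segment's squared length. Hence:

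$(*)$ Along every edge, the distance to any vertex of the other curve is smallest at the valley end, for an edge of $P$, or at the high end, for an edge of $Q$.

**If the token can win, then $d_F(P,Q)\le1$.** Follow a winning run. Move along $P$ while $Q$ rests at a high vertex, and move along $Q$ while $P$ rests at a valley. Every pair of vertices encountered is either a compatible pair of equal level, or a valley and a high vertex. By (6) and (7), these pairs are at distance less than $1$. Convexity covers the points in between.

**If $d_F(P,Q)^2\le1+\theta^3/2$, then the token can win.** Fix an optimal matching. For each low vertex, choose a point of $P$ matched to it, using the endpoints of $P$ for the first and last low vertices. By (7), this point is not a peak. Place the token on the valley of the edge containing it. These positions are nondecreasing. By $(*)$ and (6), each is compatible with its low letter.

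Any peak between two consecutive token positions is matched to a point between the corresponding low vertices. By $(*)$ and (6), that peak is compatible with the high letter between them. This is a winning run.

**Conclusion.** A $(1+\varepsilon)$-approximation with $\varepsilon=\theta^3/5$ decides the Formula-Pair instance. The estimates have slack $\Omega(\theta^3)$, so the coordinates can be rounded to $O(\log N)$ bits.

We have $n+m=O(LN)$ and $\varepsilon^{-2/3}=O(L^3N)$. The assumed algorithm therefore takes time
$$N^{2-3\gamma/2+o(1)}L^{O(1)}\le N^{2-\gamma}L^{O(1)}.$$
For Formula-SAT, split the variables into two halves, and let $A$ and $B$ be the sets of all their assignments. This proves Theorem 2. ∎
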